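\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{\bf Hardy spaces of exact forms under quadratic curvature decay: the exact range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a complete Riemannian manifold with doubling measure and quadratic decay of the Ricci curvature. For every $1<p<\infty$, we give a necessary and sufficient condition for the Hardy space $H^p_d$ of exact $1$-forms to coincide with the closure in $L^p$ of $\cR(d)\cap L^p$. Nothing is assumed about the connectedness of the ends or the reverse doubling exponent. Besides a lower bound for the first eigenvalue of balls, the condition compares $p$-capacity with $2$-capacity when $p<2$, and is a summability condition on harmonic functions when $p>2$. The set of good exponents can have a hole below $2$, and can contain its upper endpoint above $2$.
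\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

On a complete manifold with doubling measure, Auscher, McIntosh and Russ \cite{AMR} defined Hardy spaces $H^p_d$ of exact $1$-forms, adapted to the Riesz transform $d\Delta^{-1/2}$. On $\R^n$, and for $1<p<\infty$, these are just the spaces of exact forms in $L^p$. Devyver and Russ \cite{DR} proved that this remains true for $\frac{\nu}{\nu-1}<p<\nu$ under four assumptions: quadratic decay of the Ricci curvature, volume comparison, a connectedness condition (RCE) on the ends, and reverse doubling with an exponent $\nu>2$. They asked what happens for smaller $p$.

The question is tied to the inequalities
\begin{align}
\|df\|_p&\lesssim\|\Delta^{1/2}f\|_p,\qquad f\in C_0^\infty(M),\tag{$\mathrm R_p$}\label{R}\\
\|\Delta^{1/2}f\|_p&\lesssim\|df\|_p,\qquad f\in C_0^\infty(M).\tag{$\mathrm{RR}_p$}\label{RR}
\end{align}
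It is now known that \eqref{R} for $p\le2$, and hence \eqref{RR} for $p\ge2$, hold on every complete manifold \cite{CJLL}. Under the four assumptions above, Carron \cite{Carron} proved \eqref{R} for $p<\nu$. He \cite{He1} and Devyver and Russ \cite{DR2} proved \eqref{RR} for $1<p<\nu$, allowing $\nu>1$. Together, these results extend the theorem of \cite{DR} to $1<p<\nu$.

The proofs of \eqref{RR} go through the Hardy inequality $\|f/(1+r)\|_p\lesssim\|df\|_p$, where $r$ is the distance to a base point; see also \cite[Theorem A]{He3}. This inequality is sufficient but not necessary, and \cite{DR2} asks whether (RCE) is needed. For $p>2$, \eqref{R} has been characterized by reverse H\"older inequalities for harmonic functions, either under a global Poincar\'e inequality \cite{CJKS} or for $p$ below the volume growth exponent \cite{Jiang}.

In this paper we keep only the curvature assumption and the doubling property, which is the standing hypothesis of \cite{AMR}. We determine exactly for which $p$ the two spaces coincide.

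\subsection{The geometric context}

Let $M$ be a complete, connected, noncompact Riemannian manifold, with measure $\mu$ and nonnegative Laplacian $\Delta$. Functions are real valued. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $M$ and the exponents, and $A\simeq B$ if $A\lesssim B\lesssim A$. The mean of $f$ on a ball $B$ is $f_B$, and $V(x,R)=\mu(B(x,R))$.

Fix $o\in M$ and set $r=d(o,\cdot)$, $\rho=1+r$, $V(R)=V(o,R)$. \emph{Throughout the paper} we assume that, for some $\eta\ge0$ and all $x\ne o$,
\begin{gather}
\mathrm{Ric}_x\ge-\eta^2r(x)^{-2},\tag{QD}\label{QD}\\
V(r(x))\lesssim V(x,r(x)/2).\tag{VC}\label{VC}
\end{gather}
Under \eqref{QD}, condition \eqref{VC} is equivalent to the doubling property (\cite[Proposition 4.7]{GSC}, \cite[Section 1.2]{DR}). Hence there are $0<\kappa\le D$ such that
\begin{equation}\label{vol}
(R/s)^\kappa\lesssim V(x,R)/V(x,s)\lesssim(R/s)^D,\qquad x\in M,\ 0<s\le R.
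\end{equation}
For $k\ge0$ put
\[
\Omega_k=B(o,2^k),\quad V_k=V(2^k),\quad A_k=\Omega_k\setminus\Omega_{k-1},\quad A_k^*=A_{k-1}\cup A_k\cup A_{k+1},
\]
with $\Omega_{-1}=A_{-1}=\emptyset$. Then $\mu(A_k)\simeq V_k$. For $x\ne o$ put $B_x=B(x,r(x)/4)$.

Three further conditions will appear. The first is the eigenvalue bound
\begin{equation}\tag{$\Lambda$}\label{L}
\|f\|_2\lesssim R\|df\|_2,\qquad f\in C_0^\infty(B(o,R)),\ R\ge1.
\end{equation}
By Lemma \ref{lem:UE}, it is equivalent to the Gaussian bound for the heat kernel
\begin{equation}\tag{UE}\label{UE}
p_t(x,y)\lesssim V(x,\sqrt t)^{-1}e^{-cd(x,y)^2/t}.
\end{equation}
The third is a weak form of (RCE):
\begin{equation}\tag{J}\label{J}
\parbox{0.8\textwidth}{there is $\theta\in(0,1)$ such that, whenever $r(x)$ is large enough, the connected component of $x$ in $\{r>\theta r(x)\}$ is unbounded.}
\end{equation}

\subsection{Tent and Hardy spaces}

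For a function $F(y,t)=F_t(y)$ on $M\times(0,\infty)$, the norm $\|F\|_{T^{p,2}}$ is the $L^p$ norm of
\[
x\mapsto\Big(\iint_{d(x,y)<t}|F_t(y)|^2\frac{d\mu(y)}{V(x,t)}\frac{dt}t\Big)^{1/2}.
\]
For $1<p<\infty$, the spaces $T^{p,2}$ and $T^{p',2}$ are dual for the measure $d\mu\,dt/t$ \cite{CMS}. Let $\cR(d)=dW^{1,2}(M)$, let $H^2_d$ be its closure in $L^2$, and let $\Delta_1$ be the Hodge Laplacian on $1$-forms. For $\omega\in H^2_d$ set
\[
\|\omega\|_{H^p_d}=\|td^*(t^2\Delta_1)^Ne^{-t^2\Delta_1}\omega\|_{T^{p,2}},
\]
where $N=0$ if $p\le2$ and $N=\lfloor D/2\rfloor+1$ if $p>2$. The space $H^p_d$ is the completion of $E^p_d=\{\omega\in H^2_d;\ \|\omega\|_{H^p_d}<\infty\}$. We study the property
\begin{equation}\tag{$\mathrm E_p$}\label{E}
H^p_d=\overline{\cR(d)\cap L^p}^{\,L^p}.
\end{equation}
As in \cite{DR}, this means that the norms of $H^p_d$ and $L^p$ are equivalent on $E^p_d$, and that $E^p_d$ and $\cR(d)\cap L^p$ have the same closure in $L^p$. It always holds for $p=2$.

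For $\Phi\in C_0^\infty(M\times(0,\infty))$ let $\cS\Phi=\int_0^\infty de^{-t^2\Delta}\Phi_t\,dt$. Since the Ricci curvature is bounded below, $\cS\Phi$ lies in every $L^s$ \cite{Bakry}. We use the following known facts.
\begin{enumerate}
\item[(a)] $\cR(d)\cap E^p_d$ is dense in $E^p_d$, and $\|\cS\Phi\|_{H^p_d}\lesssim\|\Phi\|_{T^{p,2}}$ for $p>2$ \cite[Section 5]{AMR}.
\item[(b)] Under \eqref{UE}, $\|d\Delta^{-1/2}g\|_{H^p_d}\simeq\|g\|_p$ for $g\in L^2$ and $1<p<\infty$, each side being finite when the other is (\cite[Theorems 5.16 and 8.5]{AMR}, \cite{Dev}). Recall that $d\Delta^{-1/2}$ is unitary from $L^2$ onto $H^2_d$.
\item[(c)] For $1<p\le2$, one has $\|de^{-t\Delta}\|_{p\to p}\lesssim t^{-1/2}$ on any complete manifold \cite[Theorem 4.1]{CD2}, and $d\Delta^{-1/2}$ is bounded on $L^p$ under \eqref{UE} \cite{CD1}.
\end{enumerate}

\begin{proposition}\label{pro:red}
Let $p\in(1,\infty)$, $p\ne2$. Then \eqref{E} holds if and only if \eqref{L} holds together with \eqref{RR} if $p<2$, or with \eqref{R} if $p>2$.
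\end{proposition}

\begin{proof}
Assume \eqref{E} and let $s=\min(p,p')$. We claim that
\begin{equation}\label{weak}
\|t\Delta e^{-t^2\Delta}f\|_{T^{s,2}}\lesssim\|df\|_s,\qquad f\in W^{1,2}(M).
\end{equation}
By duality, it suffices to show that $|\langle\omega,\cS\Phi\rangle|\lesssim\|\omega\|_s\|\Phi\|_{T^{s',2}}$ for $\omega\in\cR(d)\cap L^s$. If $p>2$, this follows from \eqref{E} and (a). If $p<2$, it holds for $\omega\in E^p_d$ by \eqref{E} and tent space duality, and it passes to the $L^p$ closure because $\cS\Phi\in L^{p'}$.

Next we prove \eqref{L}. Let $g\in C_0^\infty(B(o,R))$ with $\|g\|_2=1$, let $\tau\ge2R$, and put $\gamma=\frac1s-\frac12$. Set $f=e^{-\tau^2\Delta}g$ and $F_t=t\Delta e^{-t^2\Delta}f$. The cone with vertex at any point of $B(o,\tau/2)$ contains $B(o,R)\times[\tau,2\tau]$. So \eqref{weak} and (c) give
\[
V(\tau)^\gamma\Big(\int_\tau^{2\tau}\|F_t\|^2_{L^2(B(o,R))}\frac{dt}t\Big)^{1/2}\lesssim\|df\|_s\lesssim\frac{\|g\|_s}\tau\le\frac{V(R)^\gamma}\tau.
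\]
Therefore
\[
\langle(e^{-2\tau^2\Delta}-e^{-5\tau^2\Delta})g,g\rangle=2\int_\tau^{2\tau}\langle F_t,g\rangle\,dt\lesssim(V(R)/V(\tau))^\gamma.
\]
Sum this over the values $(5/2)^{i/2}\tau$, $i\ge0$. As $M$ has infinite volume, $e^{-t\Delta}g\to0$ in $L^2$, and \eqref{vol} yields
\[
1-2\tau^2\|dg\|_2^2\le\langle e^{-2\tau^2\Delta}g,g\rangle\lesssim(R/\tau)^{\kappa\gamma}.
\]
Taking for $\tau$ a large multiple of $R$ gives \eqref{L}, hence \eqref{UE}. Now (b) turns \eqref{weak} into \eqref{RR} if $p<2$, and \eqref{E} into \eqref{R} if $p>2$.

Conversely, assume the stated conditions. Then $d\Delta^{-1/2}$ is bounded on $L^p$, by (c) if $p<2$ and by Lemma \ref{lem:dense} if $p>2$. By (b), $\|\omega\|_p\lesssim\|\omega\|_{H^p_d}$ on $E^p_d$. Moreover,
\begin{equation}\label{RRext}
\|\Delta^{1/2}f\|_p\lesssim\|df\|_p,\qquad f\in W^{1,2}(M).
\end{equation}
For $p>2$ this is dual to (c). For $p<2$, let $df\in L^p$. The truncations $(|f|-\varepsilon)_+\operatorname{sgn}f$ vanish outside a set of finite measure. They therefore belong to $W^{1,p}\cap W^{1,2}$, where $C_0^\infty$ is dense, and \eqref{RRext} follows from \eqref{RR} and Fatou's lemma.

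By (b) and \eqref{RRext}, $\cR(d)\cap L^p=\cR(d)\cap E^p_d$ with equivalent norms. We conclude with (a).
\end{proof}

\subsection{Statement of the results}

For $1<t<\infty$ and $r(x)=r(y)=R\ge2$, define
\[
\delta_t(x,y)=\sup\Big\{|f_{B_x}-f_{B_y}|;\ f\in C_0^\infty(M),\ \int_M|df|^t\,d\mu\le V(R)\Big\}.
\]
Thus $V(R)\delta_t(x,y)^{-t}$ is a $t$-capacity between $B_x$ and $B_y$. For integers $k>l\ge0$, define
\[
\Theta_p(l,k)=\sup\big\{\|dh\|_{L^p(\Omega_l)};\ h\text{ harmonic in }\Omega_k,\ |h|\le1\big\}.
\]

\begin{theorem}\label{main}
Assume \eqref{QD} and \eqref{VC}.
\begin{enumerate}
\item For $1<p<2$, \eqref{E} holds if and only if \eqref{L} holds and
\begin{equation}\tag{$\mathrm C_p$}\label{C}
\delta_p(x,y)\lesssim R+\delta_2(x,y)\qquad\text{whenever }r(x)=r(y)=R\ge2.
\end{equation}
\item For $2<p<\infty$, \eqref{E} holds if and only if \eqref{L} holds and
\begin{equation}\tag{$\mathrm W_p$}\label{W}
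\sup_{l\ge0}\ \sum_{k>l}\Big(2^kV_k^{-1/p}\,\Theta_p(l,k)\Big)^{p'}<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

For the volume growth considered in \cite{DR}, the theorem gives a dichotomy. It identifies the condition that should replace (RCE).

\begin{corollary}\label{cor1}
Assume moreover that $V(R)\gtrsim(R/s)^\nu V(s)$ for $1\le s\le R$, with $\nu>2$. If \eqref{J} holds, then \eqref{E} holds for all $1<p<\nu$. If \eqref{J} fails, then \eqref{E} holds only for $p=2$.
\end{corollary}

\begin{proof}
Assume \eqref{J}. Lemma \ref{lem:chain} gives \eqref{L} and, for $p<2$ and $x\in A_l$,
\[
\delta_p(x,y)\lesssim V_l^{1/p}\sum_{k\ge l}2^kV_k^{-1/p}\lesssim2^l.
\]
For $2<p<\nu$, \eqref{grad} below gives $\Theta_p(l,k)\lesssim\|\rho^{-1}\|_{L^p(\Omega_l)}\lesssim2^{-l}V_l^{1/p}$, and \eqref{W} follows.

It remains to show that \eqref{L} implies \eqref{J}. Let $s\ge1$, and let $U$ be a bounded component of $\{r>s\}$ with $R:=\sup_Ur\ge4s$. Set $f=\min(1,r/s-1)$ on $U$ and $f=0$ elsewhere. Then $\|df\|_2^2\lesssim s^{-2}V(s)$. Also $\|f\|_2^2\gtrsim V(R)$, since $f=1$ on $B(z,R/4)$ when $z\in U$ and $r(z)\ge3R/4$. Hence \eqref{L} gives $(R/s)^{\nu-2}\lesssim1$, that is, $R\lesssim s$.
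\end{proof}

The second case does occur. Attach to $\R^n$, $n\ge3$, round spheres of radii $R_i'$ through necks of size $\simeq R_i$ at distance $R_i$ from the origin, with $R_i'/R_i\to\infty$ and $R_{i+1}\ge10R_i'$.

Say that \emph{the ends of $M$ have connected annuli} if the following holds for some compact set $K$ and some $\theta\in(0,1)$. The set $M\setminus K$ has finitely many components, all unbounded, called the ends. For large $R$, any two points of the same end with $r=R$ can be joined in $\{\theta R\le r\le R/\theta\}$. In this case the criterion for $p<2$ involves only the volume. Put
\[
\sigma_{t,k}=(2^kV_k^{-1/t})^{t'},\qquad I_t(l)=V_l^{1/t}\min\Big\{\sum_{k\le l}\sigma_{t,k},\ \sum_{k\ge l}\sigma_{t,k}\Big\}^{1/t'}\ge2^l.
\]

\begin{corollary}\label{cor2}
Assume that the ends of $M$ have connected annuli, and that there are at least two of them. For $1<p<2$, \eqref{E} holds if and only if $I_p(l)\lesssim I_2(l)$ for all $l\ge0$. In particular, if $V(R)\gtrsim R^2$ for $R\ge1$, it holds for all $1<p\le2$.
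\end{corollary}

\begin{proof}
Each end contains the tail of a ray issuing from $o$. So \eqref{J} holds, and \eqref{L} follows by Lemma \ref{lem:chain}. That lemma also shows that \eqref{C} is automatic for bounded $R$, and for $x,y$ in the same end. It remains to check that $\delta_t(x,y)\simeq I_t(l)$ when $x,y\in A_l$ lie in different ends and $l$ is large. Since $\sigma_{t,k}\simeq\sigma_{t,k+1}$, bounded shifts in the limits of the sums are harmless.

The upper bound follows from Lemma \ref{lem:chain} and H\"older's inequality, using either a path through $o$ or paths to infinity. For the lower bound, let $K\subset\Omega_{k_0}$. Take $f=F(r)$ on the end containing $x$, and $f=0$ elsewhere. Here $F$ is affine on each $[2^{k-1},2^k]$, with increment $\tau_k$. It equals $1$ on $[2^{l-2},2^{l+1}]$, and vanishes on $[0,2^{k_0}]$ and near infinity. Then $\|df\|_t^t\lesssim\sum_k\sigma_{t,k}^{1-t}|\tau_k|^t$. Choosing $|\tau_k|$ proportional to $\sigma_{t,k}$ on each of the two slopes gives $\delta_t(x,y)\gtrsim I_t(l)$.

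Finally, \eqref{vol} gives $I_p(l)\lesssim V_l^{1/2}\sup_{k\ge l}\sigma_{2,k}^{1/2}$ for $p<2$. If $\sigma_{2,k}$ is bounded, this is $\lesssim I_2(l)$.
\end{proof}

\begin{corollary}\label{cor3}
Let $n\ge2$, $0<\nu<n$ and $\beta\in\R$. Let $M=\R\times\mathbb T^{n-1}$ carry the metric $ds^2+\varphi(s)^2d\theta^2$, where $\varphi$ is smooth, even and positive, and $w:=\varphi^{n-1}=s^{\nu-1}(\log s)^\beta$ for large $s$. The set of $p\in(1,\infty)$ for which \eqref{E} holds is
\[
\begin{array}{ll}
(1,\infty)&\text{if }\nu\le1,\\
(1,\nu)\cup(\nu,\nu')&\text{if }1<\nu<2,\\
(1,2]&\text{if }\nu=2,\\
(1,\nu)&\text{if }\nu>2\text{ and }\beta\le\nu-1,\\
(1,\nu]&\text{if }\nu>2\text{ and }\beta>\nu-1.
\end{array}
\]
\end{corollary}

\begin{proof}
The curvature is $O(s^{-2})$, $r=|s|+O(1)$, $\varphi(s)=o(s)$ and $V(R)\simeq Rw(R)$ for $R\ge1$. So Corollary \ref{cor2} applies, and \eqref{L} holds. We have $I_t(l)\simeq2^l$ if $t\ne\nu$, and $I_t(l)\gtrsim2^ll^{1/t'}$ if $t=\nu$. This settles $p<2$.

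Let $p>2$, and let $h$ be harmonic in $\Omega_k$ with $|h|\le1$. Its mean over the tori is $a+bJ(s)$, where $J(s)=\int_0^sw^{-1}$ and $|b|\lesssim1/J(2^k)$. The remainder $h^\perp$ is harmonic, with mean zero on each torus. By the maximum principle and \eqref{Y} below, the function $m(S)=\sup_{|s|\le S}|h^\perp|$ satisfies $m(S)\lesssim\varphi(S)S^{-1}m(2S)$ for large $S$. Hence $m(2^j)\lesssim4^{j-k}$, and
\[
\|dh^\perp\|_{L^p(\Omega_l)}\lesssim2^{-l}V_l^{1/p}4^{l-k}.
\]
This gives a bounded contribution to \eqref{W}. Since $J$ is itself harmonic, \eqref{W} is equivalent to
\[
\sup_{R\ge1}\Big(\int_0^Rw^{1-p}\Big)^{1/p}\Big(\int_R^\infty w^{1-p'}J^{-p'}\Big)^{1/p'}<\infty.
\]
If $\nu>2$, then $J\simeq1$ at infinity, and the condition reads $\int^\infty w^{-1/(p-1)}<\infty$. If $\nu=2$, the second integral diverges. If $\nu<2$, then $J\simeq s/w$. The product is then bounded if $\nu<p'$, is $\gtrsim\log R$ if $\nu=p'$, and is infinite if $\nu>p'$.
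\end{proof}

\begin{remark}
By Proposition \ref{pro:red}, the last line of the table gives manifolds on which the Riesz transform is bounded exactly for $p\in(1,\nu]$, with $\nu>2$. For $\beta=0$, the upper endpoints agree with those of the one-dimensional model of \cite{HS}. In that model, \eqref{RR} was proved for almost every $p$ in \cite{He2}.
\end{remark}

\begin{remark}
Let $1<\nu<2$, and equip $\R\times\mathbb T^2$ with the metric $ds^2+(1+s^2)d\theta_1^2+(1+s^2)^{\nu-2}d\theta_2^2$. Then $V(x,t)\simeq t^2\min(t,\rho(x)^{\nu-2})$ for $t\le\rho(x)$, and $V(x,t)\simeq t^\nu$ for $t\ge\rho(x)$. Thus \eqref{QD}, \eqref{VC} and (RCE) hold, as does reverse doubling with exponent $\nu$ for all balls. By Corollary \ref{cor2}, $(\mathrm{RR}_\nu)$ fails. So the range $1<p<\nu$ of \cite{He1} cannot include its endpoint when $\nu<2$. The corollary in the introduction of \cite{DR2}, which is stated for all $p$ and all $\nu>1$, needs a restriction in this case.
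\end{remark}

\subsection{Strategy of the proof}

Theorem \ref{main} follows from Proposition \ref{pro:red} and the next two statements.

\begin{proposition}\label{pro:small}
Assume \eqref{L} and let $1<p<2$. Then \eqref{RR} is equivalent to \eqref{C}.
\end{proposition}

\begin{proposition}\label{pro:large}
Assume \eqref{L} and let $2<p<\infty$. Then \eqref{R} is equivalent to \eqref{W}.
\end{proposition}

We write a compactly supported function as an orthogonal sum $\sum_ku_k$ in the Dirichlet space, where $u_k$ vanishes outside $\Omega_k$ and is harmonic in $\Omega_{k-1}$. On $A_j$, the terms with $k\le j+4$ form a local part, which is always under control. This is a variant of the diagonal estimate of \cite{Carron} and of \cite[Theorem A]{He3}. We prove it by the harmonic comparison method of Shen \cite{Shen} and Auscher--Coulhon \cite{AC}. The fact that harmonic terms drop out of the pairing in \eqref{RR} is the ``harmonic annihilation'' of \cite{He1}.

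What remains is a weighted inequality for the sequence $(u_k)$. For $p<2$, the capacity condition bounds one term at a time, and slowly varying cut-offs in $k$ upgrade this to an $\ell^p$ bound. Similar averaging is used in \cite{KZ} and, for localized matrices, in \cite{Tessera}. For $p>2$, we show that the gradients of harmonic functions on a ball have a common $L^p$ majorant, and we apply an extension of Muckenhoupt's criterion \cite{Muck}.

Section \ref{sec:prel} contains the preliminary estimates. Propositions \ref{pro:small} and \ref{pro:large} are proved in Sections \ref{sec:small} and \ref{sec:large}.

\section{Preliminary estimates}\label{sec:prel}

\subsection{A covering by admissible balls}

Call $B=B(x,s)$ \emph{admissible} if $s\le\rho(x)/4$. Then $\mathrm{Ric}\ge-Cs^{-2}$ on $2B$. Hence (\cite{Buser}, \cite[Section 5.6]{SC})
\begin{equation}\label{P}
\|f-f_B\|_{L^t(B)}\lesssim s\|df\|_{L^t(B)},\qquad1\le t<\infty.
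\end{equation}
If $h$ is harmonic in $B$, the mean value inequality \cite{LS}, the gradient estimate \cite{CY} and \eqref{P} give
\begin{equation}\label{Y}
\sup_{\frac12B}(|h|+s|dh|)\lesssim|h|_B,\qquad\sup_{\frac12B}|dh|\lesssim|dh|_B.
\end{equation}
Together with the maximum principle, this yields
\begin{align}
\sup_{B(o,R)}|h|&\lesssim\frac1{V(R)}\int_{B(o,5R/4)}|h|\,d\mu&&\text{if $h$ is harmonic in $B(o,5R/4)$, $R\ge1$},\label{mv}\\
|dh|&\lesssim\rho^{-1}\sup_{\Omega_k}|h|\ \text{ on }\Omega_{k-1}&&\text{if $h$ is harmonic in $\Omega_k$, $k\ge1$}.\label{grad}
\end{align}

Choose balls $U_\alpha=B(x_\alpha,\rho(x_\alpha)/100)$ such that the $\frac12U_\alpha$ cover $M$ and the $\frac1{10}U_\alpha$ are disjoint. If $U_\alpha$ meets $A_k$, then $10U_\alpha\subset A_k^*$ and $\mu(U_\alpha)\simeq V_k$. So \emph{each $A_k$ meets a bounded number of balls $U_\alpha$}. By \cite[Theorem 6.33]{CC}, as in \cite[Section 2.1]{DR}, there is a partition of unity $\chi_\alpha\in C_0^\infty(U_\alpha)$ with $\rho|d\chi_\alpha|+\rho^2|\Delta\chi_\alpha|\lesssim1$. For $k\ge2$, let $\phi_k$ be the sum of the $\chi_\alpha$ such that $U_\alpha$ meets $\Omega_{k-2}$. Then
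\[
\phi_k\in C_0^\infty(\Omega_{k-1}),\qquad\phi_k=1\text{ on }\Omega_{k-2},\qquad2^k|d\phi_k|+4^k|\Delta\phi_k|\lesssim1.
\]

A \emph{net at scale $R\ge2$} is a maximal $R/16$-separated subset $\{x_1,\dots,x_N\}$ of $\{r=R\}$. One has $N\lesssim1$. The balls $\frac12B_{x_i}$ cover $\{r=R\}$, and the balls $B_{x_i}$ cover $\{R\le r\le9R/8\}$.

\begin{lemma}\label{lem:chain}
Let $1<t<\infty$, $f\in C_0^\infty(M)$ and $e_k=2^kV_k^{-1/t}\|df\|_{L^t(A_k^*)}$. Let $r(x),r(y)\ge2$.
\begin{enumerate}
\item If a path in $\bigcup_{k\in I}A_k$ joins $x$ to $y$, then $|f_{B_x}-f_{B_y}|\lesssim\sum_{k\in I}e_k$.
\item Assume \eqref{J}. Then $|f_{B_x}|\lesssim\sum_{k\ge l-C}e_k$ for $x\in A_l$, and \eqref{L} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U_\alpha$ meets $A_k$ and $U_\beta$, then \eqref{P} on $10U_\alpha$ gives
\begin{equation}\label{nb}
|f_{U_\alpha}-f_{U_\beta}|\lesssim e_k.
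\end{equation}
Similarly, $|f_{U_\alpha}-f_{B_x}|\lesssim e_k$ if $x\in U_\alpha\cap A_k$, since $U_\alpha\subset B_x\subset A_k^*$. From the balls $U_\alpha$ meeting the path, extract a chain without repetition. It has a bounded number of balls at each level $k$, and item 1 follows.

Under \eqref{J}, each point of $A_l$ is joined in $\bigcup_{k\ge l-C}A_k$ to points far from the support of $f$. This gives the bound on $f_{B_x}$, and the same bound on $f_{U_\alpha}$ when $U_\alpha$ meets $A_l$. Taking $t=2$ and $f\in C_0^\infty(\Omega_m)$, we get
\[
\|f\|_{L^2(A_l)}\lesssim2^m\sum_{k\ge l-C}(V_l/V_k)^{1/2}\|df\|_{L^2(A_k^*)}.
\]
Now \eqref{L} follows from \eqref{vol} and Young's inequality for convolutions.
\end{proof}

\subsection{Heat kernel estimates}

\begin{lemma}\label{lem:UE}
Conditions \eqref{L} and \eqref{UE} are equivalent. They imply that $\|w\|_2\lesssim s\|dw\|_2$ for every ball $B$ of radius $s$ and every $w\in W_0^{1,2}(B)$.
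\end{lemma}

\begin{proof}
By \cite[Proposition 5.2]{Gri}, on a doubling manifold \eqref{UE} is equivalent to the relative Faber--Krahn inequality: for some $a>0$,
\[
\|f\|_2\lesssim R\,(\mu(O)/V(x,R))^a\|df\|_2
\]
for all open sets $O\subset B(x,R)$ and all $f\in C_0^\infty(O)$. It suffices to deduce this from \eqref{L}.

Let $s=C_0R(\mu(O)/V(x,R))^{1/D}$. If $C_0$ is large, \eqref{vol} gives $V(y,s)\ge2\mu(O)$ for all $y\in O$, so $f$ vanishes on half of $B(y,s)$. Apply \eqref{P} to these balls, with $y$ in a maximal $s$-separated subset of $O\cap\{\rho\ge4s\}$. This gives $\|f\|_{L^2(\rho\ge4s)}\lesssim s\|df\|_2$, and we are done if $4s\le1$. Otherwise, apply \eqref{L} to $\chi f$, where $\chi=1$ on $B(o,4s)$, $\chi=0$ outside $B(o,8s)$ and $|d\chi|\lesssim1/s$. The term $fd\chi$ has just been estimated, so $\|f\|_2\lesssim s\|df\|_2$.
\end{proof}

\emph{From now on we assume \eqref{L}.} Then $t|\partial_tp_t|$ also satisfies a Gaussian bound \cite[Theorem 4]{Davies}. From the formula $\Delta^{1/2}=\pi^{-1/2}\int_0^\infty\Delta e^{-t\Delta}t^{-1/2}dt$ we get
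\begin{equation}\label{interp}
\|\Delta^{1/2}w\|_q^2\lesssim\|w\|_q\|\Delta w\|_q,\qquad1<q\le\infty.
\end{equation}
The same formula gives, for $w\in W_0^{1,2}(B(z,s))$ and $d(x,z)\ge2s$,
\begin{equation}\label{tail}
|\Delta^{1/2}w(x)|\lesssim\frac{\|w\|_1}{d(x,z)V(z,d(x,z))}.
\end{equation}

\begin{lemma}\label{lem:test}
Let $1<q<\infty$. For $k\ge2$, let $h_k$ be harmonic in $\Omega_k$ with $|h_k|\le1$. For every finitely supported sequence $(t_k)$,
\[
\Big\|\Delta^{1/2}\sum_kt_k2^kV_k^{-1/q}\phi_kh_k\Big\|_q\lesssim\|(t_k)\|_{\ell^q}.
\]
\end{lemma}

\begin{proof}
By \eqref{grad}, $|\Delta(\phi_kh_k)|\lesssim4^{-k}$. So \eqref{interp} and \eqref{tail} give $2^k|\Delta^{1/2}(\phi_kh_k)|\lesssim\min(1,V_k/V_j)$ on $A_j$. The norm in $L^q(A_j)$ is therefore
\[
\lesssim\sum_k|t_k|\min\{(V_j/V_k)^{1/q},(V_k/V_j)^{1/q'}\}.
\]
By \eqref{vol}, the minimum decays exponentially in $|j-k|$.
\end{proof}

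\begin{lemma}\label{lem:dense}
For $2<q<\infty$, $\Delta^{1/2}C_0^\infty(M)$ is dense in $L^2\cap L^q$.
\end{lemma}

\begin{proof}
A function $g\in C_0^\infty$ is the limit in $L^2\cap L^q$ of $g-e^{-n\Delta}g$. The latter equals $\Delta^{1/2}f$, with $f=\int_0^ne^{-t\Delta}\Delta^{1/2}g\,dt$. The function $f$ is smooth, and $f$ and $\Delta f$ lie in $L^2\cap L^q$. So does $df$, because the Ricci curvature is bounded below \cite{Bakry}. Hence $\phi_kf\to f$ and $\Delta(\phi_kf)\to\Delta f$ in $L^2\cap L^q$, and \eqref{interp} applies.
\end{proof}

\subsection{Dirichlet projections and the local part}

For a ball $B$, let $P_B$ be the orthogonal projection of $L^2$ forms onto $dW_0^{1,2}(B)$, which is closed by Lemma \ref{lem:UE}. Put $P_k=P_{\Omega_k}$, $P_{-1}=0$ and $Q_k=P_k-P_{k-1}$. Let $\cD$ be the space of compactly supported functions in $W^{1,2}(M)$.

For $f\in\cD$, we have a finite orthogonal sum $df=\sum_kQ_kdf$. Moreover $Q_kdf=du_k$, where $u_k\in W_0^{1,2}(\Omega_k)$ is harmonic in $\Omega_{k-1}$. By \eqref{mv} and \eqref{L},
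\begin{equation}\label{uk}
\sup_{\Omega_{k-2}}|u_k|\lesssim2^kV_k^{-1/2}\|Q_kdf\|_2,\qquad k\ge2.
\end{equation}

In the rest of this subsection, $2<q<\infty$, $v\in C_0^\infty(M)$ and $g=\Delta^{1/2}v$. Let $\cM$ be the uncentered maximal operator. Set $G=(\cM g^2)^{1/2}$ and $G_k=\inf_{\Omega_k}G$. The maximal theorem gives
\begin{equation}\label{Gk}
\sum_kV_kG_k^q\lesssim\|G\|_q^q\lesssim\|g\|_q^q.
\end{equation}

\begin{lemma}\label{lem:PB}
For every ball $B$, $\|P_Bdv\|_2\lesssim\mu(B)^{1/2}\inf_BG$.
\end{lemma}

\begin{proof}
Let $s$ be the radius of $B$, and let $w\in W_0^{1,2}(B)$ with $\|dw\|_2=1$. Then $\|\Delta^{1/2}w\|_2=1$ and $\|w\|_1\lesssim s\mu(B)^{1/2}$. By \eqref{tail},
\[
|\langle dv,dw\rangle|=|\langle g,\Delta^{1/2}w\rangle|\lesssim\|g\|_{L^2(2B)}+\mu(B)^{1/2}\sum_{i\ge1}2^{-i}|g|_{2^{i+1}B}\lesssim\mu(B)^{1/2}\inf_BG.\qedhere
\]
\end{proof}

Write $Q_kdv=du_k$. Lemma \ref{lem:PB}, \eqref{uk} and \eqref{grad} give, for $k\ge3$,
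\begin{equation}\label{ukG}
|u_k|\lesssim2^kG_k\ \text{ on }\Omega_{k-2},\qquad|du_k|\lesssim2^kG_k/\rho\ \text{ on }\Omega_{k-3}.
\end{equation}

We need the following special case of \cite[Theorem 3.1 and Section 5]{AM}. \emph{Let $1<s<\infty$, $a\ge1$, and let $F,\Psi\ge0$ be measurable with $F\in L^1$. Suppose that on each ball $B$ one has $F\le F'+F''$, where $F',F''\ge0$ may depend on $B$ and satisfy}
\[
(F')_B\le\inf_B\Psi,\qquad\sup_BF''\le a\big(\inf_B\cM F+\inf_B\Psi\big).
\]
\emph{Then $\|F\|_s\le C\|\Psi\|_s$, where $C$ depends only on $s$, $a$ and the doubling constant.}

\begin{lemma}\label{lem:local}
One has $\sum_j\|P_{j+4}dv\|_{L^q(A_j^*)}^q\lesssim\|g\|_q^q$.
\end{lemma}

\begin{proof}
Let $\xi=\sum_j\mathbf1_{A_j}P_{j+4}dv$. This form lies in $L^2$, since it vanishes on $A_j$ for large $j$. The difference $\xi-P_{j+4}dv$ equals $-du_{j+4}$ on $A_{j-1}$, $0$ on $A_j$, and $du_{j+5}$ on $A_{j+1}$. By \eqref{ukG},
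\begin{equation}\label{xi}
|\xi-P_{j+4}dv|\lesssim G_{j+4}\le G\quad\text{on }A_j^*.
\end{equation}
So it suffices to prove that $\|\xi\|_q\lesssim\|g\|_q$. We apply the result above with $s=q/2$, $F=|\xi|^2$ and $\Psi=C\cM(G^2)$. Let $B=B(z,\tau)$.

Suppose that $\tau>\rho(z)/100$. Then $B\subset\Omega_k$ for some $k$ with $V_k\lesssim\mu(B)$. By Lemma \ref{lem:PB},
\[
\int_BF\lesssim\sum_{j\le k}V_jG_j^2\lesssim\int_{\Omega_k}G^2,
\]
and we take $F'=F$, $F''=0$.

Suppose that $\tau\le\rho(z)/100$ and $z\in A_j$. Then $2B$ is admissible and contained in $A_j^*$. We have $P_{j+4}dv-P_{2B}dv=dh$, with $h$ harmonic in $2B$. By \eqref{xi}, $F\le F'+F''$ on $B$, where
\[
F'=C(|P_{2B}dv|^2+G_{j+4}^2),\qquad F''=C|dh|^2.
\]
Lemma \ref{lem:PB} gives $(F')_B\lesssim\inf_BG^2$. Finally, \eqref{Y}, \eqref{xi} and Lemma \ref{lem:PB} give
\[
\sup_B|dh|^2\lesssim(|dh|^2)_{2B}\lesssim F_{2B}+\inf_BG^2.\qedhere
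\]
\end{proof}

\section{Proof of Proposition \ref{pro:small}}\label{sec:small}

\subsection{An intermediate condition}

Let $1<p<2$, $q=p'$ and $\gamma=\frac1p-\frac12>0$. For a form $\omega$, set
\[
\|\omega\|_{[p]}=\Big(\sum_j\big(V_j^\gamma\|\omega\|_{L^2(A_j)}\big)^p\Big)^{1/p}.
\]
H\"older's inequality and the inclusion $\ell^p\subset\ell^2$ give
\begin{equation}\label{T}
\|\omega\|_p\le\|\omega\|_{[p]},\qquad\|\omega\|_{L^2(M\setminus\Omega_{k-1})}\le V_k^{-\gamma}\|\omega\|_{[p]}\quad(k\ge0).
\end{equation}
We show that \eqref{RR} and \eqref{C} are both equivalent to
\begin{equation}\tag{S}\label{S}
\|(I-P_k)df\|_2\lesssim V_k^{-\gamma}\|df\|_{[p]},\qquad f\in\cD,\ k\ge0.
\end{equation}

For $f\in C_0^\infty(M)$, let $f_1=\sum_\alpha f_{U_\alpha}\chi_\alpha$ and $f_0=f-f_1$. If $U_\alpha$ meets $A_k$, then \eqref{nb} with $t=p$ gives $|f_1-f_{U_\alpha}|+2^k|df_1|\lesssim e_k$ on $U_\alpha$. With \eqref{P}, we obtain
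\begin{equation}\label{split}
\|df_1\|_{[p]}+\|df_0\|_p+\|f_0/\rho\|_p\lesssim\|df\|_p.
\end{equation}

\subsection{From the reverse inequality to (S)}

Assume \eqref{RR}. It extends to $\cD$ by density. Let $f\in\cD$, $k\ge4$, $du=Q_kdf$ and $\phi=\phi_{k-2}$. Then
\[
\|du\|_2^2=\langle\Delta^{1/2}f,\Delta^{1/2}(\phi u)\rangle+\langle df,d((1-\phi)u)\rangle.
\]
By Lemma \ref{lem:test} and \eqref{uk},
\[
\|\Delta^{1/2}(\phi u)\|_q\lesssim V_k^{1/q-1/2}\|du\|_2=V_k^{-\gamma}\|du\|_2.
\]
The form $d((1-\phi)u)$ vanishes on $\Omega_{k-4}$, and its $L^2$ norm is $\lesssim\|du\|_2$ by \eqref{L}. So \eqref{RR} and \eqref{T} give $\|Q_kdf\|_2\lesssim V_k^{-\gamma}\|df\|_{[p]}$. For $k<4$, this bound follows from \eqref{T} alone. Since $I-P_k=\sum_{m>k}Q_m$ on $d\cD$, \eqref{S} follows by \eqref{vol}.

\subsection{From (S) to the reverse inequality}

The key step is that \eqref{S} improves itself.

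\begin{lemma}\label{lem:self}
Assume \eqref{S}. For $f\in\cD$, the sequence $a_k=V_k^\gamma\|Q_kdf\|_2$ satisfies $\|a\|_{\ell^p}\lesssim\|df\|_{[p]}$.
\end{lemma}

\begin{proof}
Write $Q_kdf=du_k$. Fix an integer $L\ge1$, and set
\[
\theta_n(k)=(1-|k-n|/L)_+,\qquad f^n=\sum_k\theta_n(k)u_k\in\cD.
\]
Since $Q_ndf^n=du_n$, condition \eqref{S} gives $a_n\lesssim\|df^n\|_{[p]}$ for $n\ge1$. For $n=0$, the same bound follows from \eqref{T}.

On $A_j$ we have $du_k=0$ for $k<j$, so that
\[
df^n=\theta_n(j)\,df+\sum_{i\ge1}(\theta_n(j+i)-\theta_n(j))\,du_{j+i}.
\]
Put $b_j=V_j^\gamma\|df\|_{L^2(A_j)}$. By \eqref{vol},
\[
V_j^\gamma\|df^n\|_{L^2(A_j)}\le\theta_n(j)b_j+C\sum_{i\ge1}2^{-\kappa\gamma i}|\theta_n(j+i)-\theta_n(j)|\,a_{j+i}.
\]
For fixed $j$, the $\ell^p$ norm in $n$ of $\theta_n(j)$ is at most $(2L)^{1/p}$. That of $\theta_n(j+i)-\theta_n(j)$ is at most $i(2L)^{1/p}/L$. Taking the $\ell^p$ norm in $(n,j)$, we get
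\[
\|a\|_{\ell^p}\le CL^{1/p}\|b\|_{\ell^p}+CL^{1/p-1}\|a\|_{\ell^p},
\]
with $C$ independent of $L$. The sequence $a$ is finitely supported and $p>1$, so the last term can be absorbed for large $L$.
\end{proof}

Assume \eqref{S}. Let $f,v\in C_0^\infty(M)$ and $g=\Delta^{1/2}v$. Then
\[
\langle\Delta^{1/2}f,g\rangle=\langle df_1,dv\rangle+\langle df_0,dv\rangle.
\]
Let $a$ be the sequence attached to $f_1$ in Lemma \ref{lem:self}. By Lemma \ref{lem:PB}, \eqref{Gk} and \eqref{split},
\[
|\langle df_1,dv\rangle|\le\sum_k\|Q_kdf_1\|_2\|Q_kdv\|_2\lesssim\sum_ka_kV_k^{1/q}G_k\lesssim\|df\|_p\|g\|_q.
\]
If $U_\alpha$ meets $A_j$, then $\chi_\alpha f_0$ is supported in $A_j^*\subset\Omega_{j+4}$. Hence $\langle d(\chi_\alpha f_0),dv\rangle=\langle d(\chi_\alpha f_0),P_{j+4}dv\rangle$. Summing over $\alpha$, and using Lemma \ref{lem:local} and \eqref{split},
\[
|\langle df_0,dv\rangle|\lesssim\sum_j\big\||df_0|+|f_0|/\rho\big\|_{L^p(A_j^*)}\|P_{j+4}dv\|_{L^q(A_j^*)}\lesssim\|df\|_p\|g\|_q.
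\]
By Lemma \ref{lem:dense}, \eqref{RR} follows.

\subsection{The capacity condition}

By density, $C_0^\infty$ may be replaced by $\cD$ in the definitions of $\delta_p$ and $\delta_2$.

\medskip\noindent{\bf \eqref{S} implies \eqref{C}.}
Let $r(x)=r(y)=R\ge2$, and let $f\in C_0^\infty$ with $\|df\|_p^p\le V(R)$. By \eqref{split}, the means of $f_0$ on $B_x$ and $B_y$ are $O(R)$. Let $k$ be the largest integer with $2^k\le3R/4$. Write $P_kdf_1=dw$ with $w\in W_0^{1,2}(\Omega_k)$. The function $f_1-w$ equals $f_1$ on $B_x\cup B_y$. By \eqref{S} and \eqref{split},
\[
\|d(f_1-w)\|_2\lesssim V(R)^{1/p-\gamma}=V(R)^{1/2}.
\]
Hence $|f_{B_x}-f_{B_y}|\lesssim R+\delta_2(x,y)$.

\medskip\noindent{\bf \eqref{C} implies \eqref{S}.}
By \eqref{T}, we may assume that $k\ge2$. Let $R=2^{k-1}$, and normalize $f\in\cD$ by $\|df\|_{[p]}=V(R)^{1/p}$. Take a net $(x_i)$ at scale $R$, and let $F_i=f_{B_{x_i}}$. By \eqref{T} and \eqref{C},
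\[
|F_i-F_j|\lesssim R+\delta_2(x_i,x_j).
\]
So there are smooth functions $\psi_{ij}$ with $\|d\psi_{ij}\|_2\lesssim V(R)^{1/2}$, with mean $F_i$ on $B_{x_i}$ and mean $F_j+O(R)$ on $B_{x_j}$. Indeed, take $\psi_{ij}=F_i$ if $|F_i-F_j|$ is at most a large multiple of $R$. Otherwise, take an affine image of a function which almost realizes $\delta_2(x_i,x_j)$.

As in the lattice proof of the Stone--Weierstrass theorem, set $\psi=\max_i\min_j\psi_{ij}$. The net has bounded cardinality, so $\|d\psi\|_2\lesssim V(R)^{1/2}$. For each $m$,
\[
\min_j\psi_{mj}\le\psi\le\max_i\psi_{im}.
\]
By \eqref{P}, it follows that $\|\psi-F_m\|_{L^2(B_{x_m})}\lesssim RV(R)^{1/2}$. The same bound holds for $f-F_m$, by \eqref{P} and \eqref{T}. Therefore
\[
\|\psi-f\|_{L^2(R\le r\le9R/8)}\lesssim RV(R)^{1/2}.
\]

Let $\chi$ be a Lipschitz function equal to $1$ on $B(o,R)$ and to $0$ outside $B(o,9R/8)$, with $0\le\chi\le1$ and $|d\chi|\lesssim1/R$. Then $\chi(\psi-f)\in W_0^{1,2}(\Omega_k)$. Using \eqref{T} again,
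\[
\|(I-P_k)df\|_2\le\|\chi\,d\psi+(1-\chi)\,df+(\psi-f)\,d\chi\|_2\lesssim V(R)^{1/2}.
\]
This is \eqref{S}, and Proposition \ref{pro:small} is proved.\qed

\section{Proof of Proposition \ref{pro:large}}\label{sec:large}

\subsection{A majorant for harmonic gradients}

Let $p>2$ and write $\Theta=\Theta_p$. Let $\cH_l$ be the space of harmonic functions $h$ on $\Omega_{l+4}$ with $dh\in L^p(\Omega_{l+4})$, taken modulo constants. We norm it by $\|h\|=\|dh\|_{L^p(\Omega_{l+4})}$. Put $Z_l=A_{l+2}\cup A_{l+3}$.

\begin{lemma}\label{lem:env}
Assume that
\begin{equation}\label{RH}
\Theta(l,l+1)\lesssim2^{-l}V_l^{1/p},\qquad l\ge0.
\end{equation}
For each $l$, there are a bounded number of linear forms $c_i$ on $\cH_l$ of norm at most $1$, and a function $W_l$ with $\|W_l\|_{L^p(\Omega_l)}\lesssim1$, such that for all $h\in\cH_l$,
\begin{gather}
\|dh\|_{L^p(\Omega_l)}\lesssim\sum_i|c_i(h)|+V_l^{1/p-1}\int_{Z_l}|dh|\,d\mu,\label{env1}\\
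|dh|\le\|h\|\,W_l\quad\text{on }\Omega_l.\label{env2}
\end{gather}
\end{lemma}

\begin{proof}
Take a net $x_1,\dots,x_N$ at scale $2^{l+2}$. Let $\cH^0\subset\cH_l$ consist of the functions having the same mean on all the balls $B_{x_i}$. This subspace is closed and has codimension less than $N$. Lift an Auerbach basis of $\cH_l/\cH^0$. We obtain fewer than $N$ elements $y_i\in\cH_l$ with $\|y_i\|\le2$, and forms $c_i$ with $\|c_i\|\le1$, such that
\[
h_0:=h-\sum_ic_i(h)y_i\in\cH^0\qquad\text{for all }h\in\cH_l.
\]
Normalize $h_0$ so that its means on the balls $B_{x_i}$ vanish. The maximum principle, \eqref{Y} and \eqref{P} give
\begin{equation}\label{h0}
\sup_{\Omega_{l+2}}|h_0|\lesssim2^lV_l^{-1}\int_{Z_l}|dh_0|\,d\mu\lesssim2^lV_l^{-1/p}\|h\|.
\end{equation}
Since $V_l^{1/p-1}\int_{Z_l}|dy_i|\lesssim1$, the first inequality and \eqref{RH} give \eqref{env1}.

For \eqref{env2}, let $(b_n)$ be an orthonormal basis of the space of harmonic functions in $L^2(\Omega_{l+2})$. By \eqref{mv}, $\sum_nb_n^2\lesssim1/V_l$ on $B(o,3\cdot2^l)$. A second use of \eqref{mv} gives
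\[
\sum_n\sup_{\Omega_{l+1}}b_n^2\lesssim\frac1{V_l}\int_{B(o,3\cdot2^l)}\sum_nb_n^2\,d\mu\lesssim\frac1{V_l}.
\]
Put $Y=(\sum_n|db_n|^2)^{1/2}$. Since $p\ge2$, Minkowski's inequality and \eqref{RH} give
\[
\|Y\|_{L^p(\Omega_l)}^2\le\sum_n\|db_n\|^2_{L^p(\Omega_l)}\lesssim4^{-l}V_l^{2/p-1}.
\]
Expanding $h_0$ in the basis $(b_n)$ and using \eqref{h0},
\[
|dh_0|\le\|h_0\|_{L^2(\Omega_{l+2})}Y\lesssim2^lV_l^{1/2-1/p}\|h\|\,Y.
\]
So we can take $W_l=\sum_i|dy_i|+C2^lV_l^{1/2-1/p}Y$.
\end{proof}

\subsection{The condition is necessary}

Assume \eqref{R}. Let $h$ be harmonic in $\Omega_{l+1}$ with $|h|\le1$. If $l\ge1$, then \eqref{R} applied to $\phi_{l+1}h$ and Lemma \ref{lem:test} give $\|dh\|_{L^p(\Omega_{l-1})}\lesssim2^{-l}V_l^{1/p}$. The same bound holds on $A_l$, for all $l\ge0$, by \eqref{grad}. This proves \eqref{RH}. As $\Theta(l,k)$ is nonincreasing in $k$, the terms with $k<l+6$ in \eqref{W} are bounded.

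For $k\ge l+6$, choose $h_k$ harmonic in $\Omega_k$ with $|h_k|\le1$ and $\|dh_k\|_{L^p(\Omega_l)}\ge\frac12\Theta(l,k)$. Put $\tilde h_k=2^kV_k^{-1/p}h_k\in\cH_l$. Since $\phi_k=1$ on $\Omega_{l+4}$, \eqref{R} and Lemma \ref{lem:test} give
\[
\Big\|\sum_kt_k\tilde h_k\Big\|\lesssim\|(t_k)\|_{\ell^p}
\]
for all finitely supported $(t_k)$. Thus $\|(c(\tilde h_k))_k\|_{\ell^{p'}}\lesssim\|c\|$ for every bounded linear form $c$ on $\cH_l$.

This applies to the forms $c_i$ of Lemma \ref{lem:env}. It also applies to the components of $h\mapsto V_l^{1/p}dh(y)$ in an orthonormal frame at $y\in Z_l$, which have norm $\lesssim1$ by \eqref{Y}. Taking the $\ell^{p'}$ norm in $k$ in \eqref{env1} and using Minkowski's inequality, we obtain
\[
\sum_{k\ge l+6}\|d\tilde h_k\|_{L^p(\Omega_l)}^{p'}\lesssim1.
\]
This proves \eqref{W}.

\subsection{The condition is sufficient}

Assume \eqref{W}. Its term $k=l+1$ gives \eqref{RH}. Let $v\in C_0^\infty(M)$, $v\ne0$, and use the notation of Section \ref{sec:prel} with $q=p$. Put $a_k=V_k^{1/p}G_k>0$, so that $\|a\|_{\ell^p}\lesssim\|g\|_p$ by \eqref{Gk}. On $A_j$,
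\[
dv=P_{j+4}dv+du_{j+5}+du_{j+6}+\sum_{m\ge j}du_{m+7}.
\]
The first term is controlled by Lemma \ref{lem:local}. By \eqref{ukG}, the next two have norm $\lesssim a_{j+5}+a_{j+6}$ in $L^p(A_j)$. It remains to show that the triangular matrix
\[
K_{jm}=\|du_{m+7}\|_{L^p(A_j)}/a_{m+7},\qquad j\le m,
\]
is bounded on $\ell^p$, uniformly in $v$.

Let $j\le l\le m$. By \eqref{ukG}, $u_{m+7}$ is harmonic and $O(2^mG_{m+7})$ in $\Omega_{m+5}$. Its norm in $\cH_l$ is therefore $\lesssim2^mG_{m+7}\Theta(l+4,m+5)$. By \eqref{env2},
\[
K_{jm}\lesssim\|W_l\|_{L^p(A_j)}\cdot2^{m+5}V_{m+5}^{-1/p}\,\Theta(l+4,m+5).
\]
The first factor is bounded in $\ell^p(j\le l)$ by Lemma \ref{lem:env}. The second is bounded in $\ell^{p'}(m\ge l)$ by \eqref{W}. Both bounds are uniform in $l$, so Lemma \ref{lem:hardy} below applies. Hence $\|dv\|_p\lesssim\|\Delta^{1/2}v\|_p$, and Proposition \ref{pro:large} is proved.\qed

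\appendix
\section{A lemma on triangular matrices}

When $K_{jk}=\alpha_j\beta_k$, the next lemma is the sufficiency part of Muckenhoupt's criterion \cite{Muck}. We need to let the factorization depend on the cutting point. The change of variable in the proof follows an idea of Christ and Kiselev \cite{CK}.

\begin{lemma}\label{lem:hardy}
Let $1<p<\infty$, and let $K_{jk}\ge0$ for $0\le j\le k$. Assume that for each $l\ge0$ there are nonnegative sequences $\alpha^l$, $\beta^l$ with $\|\alpha^l\|_{\ell^p}\|\beta^l\|_{\ell^{p'}}\le1$ and
\[
K_{jk}\le\alpha^l_j\beta^l_k\qquad\text{whenever }j\le l\le k.
\]
Then the map $a\mapsto(\sum_{k\ge j}K_{jk}a_k)_j$ is bounded on $\ell^p$, with a norm depending only on $p$.
\end{lemma}

\begin{proof}
Let $a,b\ge0$ be finitely supported, with $\|a\|_{\ell^p}=\|b\|_{\ell^{p'}}=1$. Since $K_{jj}\le1$, the diagonal contributes at most $1$ to $\sum K_{jk}b_ja_k$.

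Put $m_n=a_n^p+b_n^{p'}$, and split $[0,2]$ into consecutive intervals $I_n$ of lengths $m_n$. Indices with $m_n=0$ can be ignored. For $j<k$,
\[
b_ja_k\le m_j^{1/p'}m_k^{1/p}=m_j^{-1/p}m_k^{-1/p'}\int_{I_j}\int_{I_k}\Big(\int_s^t\frac{dy}{t-s}\Big)dt\,ds.
\]
In this integral, $y$ belongs to some $I_l$ with $j\le l\le k$. For $y\in I_l$, define $X_y=\alpha_j^lm_j^{-1/p}$ on $I_j$ and $Y_y=\beta_k^lm_k^{-1/p'}$ on $I_k$. Then $\|X_y\|_p\|Y_y\|_{p'}\le1$, and
\[
\sum_{j<k}K_{jk}b_ja_k\le\int_0^2\Big(\iint_{s<y<t}\frac{X_y(s)Y_y(t)}{(t-y)+(y-s)}\,ds\,dt\Big)dy.
\]
By Hilbert's inequality, the inner integral is at most $\pi/\sin(\pi/p)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} P. Auscher and T. Coulhon. Riesz transform on manifolds and Poincar\'e inequalities. \emph{Ann. Sc. Norm. Super. Pisa (5)} 4 (2005).
\bibitem{AM} P. Auscher and J. M. Martell. Weighted norm inequalities, off-diagonal estimates and elliptic operators, I. \emph{Adv. Math.} 212 (2007).
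\bibitem{AMR} P. Auscher, A. McIntosh and E. Russ. Hardy spaces of differential forms on Riemannian manifolds. \emph{J. Geom. Anal.} 18 (2008).
\bibitem{Bakry} D. Bakry. \'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee. \emph{Lecture Notes in Math.} 1247 (1987).
\bibitem{Buser} P. Buser. A note on the isoperimetric constant. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 15 (1982).
\bibitem{Carron} G. Carron. Riesz transform on manifolds with quadratic curvature decay. \emph{Rev. Mat. Iberoam.} 33 (2017).
\bibitem{CC} J. Cheeger and T. H. Colding. Lower bounds on Ricci curvature and the almost rigidity of warped products. \emph{Ann. of Math.} 144 (1996).
\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li. The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds. arXiv:2609.23503.
\bibitem{CY} S. Y. Cheng and S. T. Yau. Differential equations on Riemannian manifolds and their geometric applications. \emph{Comm. Pure Appl. Math.} 28 (1975).
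\bibitem{CK} M. Christ and A. Kiselev. Maximal functions associated to filtrations. \emph{J. Funct. Anal.} 179 (2001).
\bibitem{CMS} R. Coifman, Y. Meyer and E. M. Stein. Some new function spaces and their applications to harmonic analysis. \emph{J. Funct. Anal.} 62 (1985).
\bibitem{CD1} T. Coulhon and X. T. Duong. Riesz transforms for $1\le p\le2$. \emph{Trans. Amer. Math. Soc.} 351 (1999).
\bibitem{CD2} T. Coulhon and X. T. Duong. Riesz transform and related inequalities on noncompact Riemannian manifolds. \emph{Comm. Pure Appl. Math.} 56 (2003).
\bibitem{CJKS} T. Coulhon, R. Jiang, P. Koskela and A. Sikora. Gradient estimates for heat kernels and harmonic functions. \emph{J. Funct. Anal.} 278 (2020).
\bibitem{Davies} E. B. Davies. Non-Gaussian aspects of heat kernel behaviour. \emph{J. London Math. Soc.} 55 (1997).
\bibitem{Dev} B. Devyver. Hardy spaces and heat kernel regularity. \emph{Potential Anal.} 48 (2018).
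\bibitem{DR} B. Devyver and E. Russ. Hardy spaces on Riemannian manifolds with quadratic curvature decay. arXiv:1910.09344.
\bibitem{DR2} B. Devyver and E. Russ. Reverse inequality for the Riesz transforms on Riemannian manifolds. arXiv:2209.05083, revised version of 2026.
\bibitem{Gri} A. Grigor'yan. Heat kernel upper bounds on a complete non-compact manifold. \emph{Rev. Mat. Iberoam.} 10 (1994).
\bibitem{GSC} A. Grigor'yan and L. Saloff-Coste. Stability results for Harnack inequalities. \emph{Ann. Inst. Fourier} 55 (2005).
\bibitem{HS} A. Hassell and A. Sikora. Riesz transforms in one dimension. \emph{Indiana Univ. Math. J.} 58 (2009).
\bibitem{He1} D. He. On the Riesz transform and its reverse inequality on manifolds with quadratically decaying curvature. arXiv:2503.14864.
\bibitem{He2} D. He. Some remarks on the Riesz and reverse Riesz transforms on broken line. arXiv:2503.14885.
\bibitem{He3} D. He. Riesz transform on complete Riemannian manifolds via harmonic annihilation. arXiv:2612.03371.
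\bibitem{Jiang} R. Jiang. Riesz transform via heat kernel and harmonic functions on non-compact manifolds. \emph{Adv. Math.} 377 (2021).
\bibitem{KZ} S. Keith and X. Zhong. The Poincar\'e inequality is an open ended condition. \emph{Ann. of Math.} 167 (2008).
\bibitem{LS} P. Li and R. Schoen. $L^p$ and mean value properties of subharmonic functions on Riemannian manifolds. \emph{Acta Math.} 153 (1984).
\bibitem{Muck} B. Muckenhoupt. Hardy's inequality with weights. \emph{Studia Math.} 44 (1972).
\bibitem{SC} L. Saloff-Coste. \emph{Aspects of Sobolev-type inequalities.} Cambridge University Press, 2002.
\bibitem{Shen} Z. Shen. Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators. \emph{Ann. Inst. Fourier} 55 (2005).
\bibitem{Tessera} R. Tessera. Left inverses of matrices with polynomial decay. \emph{J. Funct. Anal.} 259 (2010).
\end{thebibliography}

\end{document}
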